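\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lip}{lip}
\newcommand{\sn}{\operatorname{sn}_\kappa}
\newcommand{\Alex}{\operatorname{Alex}}
\newcommand{\ang}{\measuredangle}
\newcommand{\drn}{{\uparrow}}

\begin{document}

\title{A Short Proof of Relatively Maximum Volume Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Rong proved that an Alexandrov space of the largest volume allowed by its radius and its space of directions at a point is a ball in a cone, glued to itself by an isometric involution of the bounding sphere. We give a short proof, for every lower curvature bound and every space of directions. The metric inside the ball is found by comparing volumes of disjoint balls, and the gluing map is shown to be an isometry by two hinge comparisons. The first argument also yields their isometry theorem for volume preserving maps.
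\end{abstract}

\maketitle

\section*{Introduction}

Let $\Alex^n(\kappa)$ be the class of compact $n$-dimensional Alexandrov spaces of curvature $\ge\kappa$, and let $\vol$ be the $n$-dimensional Hausdorff measure. We assume $n\ge2$, leaving aside segments and circles. The $\kappa$-cone $C_\kappa(\Sigma)$ over $\Sigma\in\Alex^{n-1}(1)$ has a vertex $o$, polar coordinates $(u,t)$, and the metric
\begin{equation}\label{cone}
\sn^2\frac{|(u,s)(v,t)|}2=\sn^2\frac{s-t}2+\sn s\,\sn t\,\sin^2\frac{|uv|}2,
\end{equation}
where $\sn$ solves $y''+\kappa y=0$, $y(0)=0$, $y'(0)=1$. If $\kappa>0$, all radii are at most $\pi/\sqrt\kappa$. Write $C^R_\kappa(\Sigma)$ and $\bar C^R_\kappa(\Sigma)$ for the open and closed $R$-balls about $o$.

Let $\mathcal A^R_\kappa(\Sigma)$ consist of the spaces $X\in\Alex^n(\kappa)$ having a point $p$ with $\Sigma_p=\Sigma$ and $X=\bar B_R(p)$. Triangle comparison gives $\vol X\le\vol C^R_\kappa(\Sigma)$, and the problem is to describe the case of equality. Grove and Petersen \cite{GP} did this for limits of Riemannian manifolds, with $\Sigma$ the unit sphere. Li and Rong \cite{LR} solved the general problem through the two theorems below, of which the second is the main one. Here $X^\delta$ is the open set of $(n,\delta)$-strained points, and $\tau(\delta)$ stands for any function tending to $0$ with $\delta$.

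\begin{thmA}[\cite{LR}]
Let $Z$ and $X$ be possibly incomplete Alexandrov $n$-spaces of curvature $\ge\kappa$ with $\vol Z=\vol X<\infty$. A $1$-Lipschitz surjection $f:Z\to X$ satisfying $f^{-1}(X^\delta)\subseteq Z^{\tau(\delta)}$ for all $\delta>0$ is an isometry.
\end{thmA}

Finiteness of the volume is implicit in \cite{LR}, and the map $x\mapsto x/2$ of $\mathbb R^n$ shows that it is needed. As in \cite{BGP}, incomplete spaces are assumed locally complete.

\begin{thmB}[Relatively maximum volume rigidity, \cite{LR}]
Suppose that $X\in\mathcal A^R_\kappa(\Sigma)$ and $\vol X=\vol C^R_\kappa(\Sigma)$. Then:
\begin{enumerate}
\item if $\kappa>0$, either $R\le\frac\pi{2\sqrt\kappa}$ or $R=\frac\pi{\sqrt\kappa}$;
\item for some isometric involution $\phi$ of $\Sigma$, possibly the identity, $X$ is isometric to
$$Y_\phi=\bar C^R_\kappa(\Sigma)\big/\,(u,R)\sim(\phi u,R)$$
with the quotient metric.
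\end{enumerate}
Conversely, if $R$ satisfies {\rm(1)} and $\phi$ is an isometric involution of $\Sigma$, then $Y_\phi\in\mathcal A^R_\kappa(\Sigma)$ and $\vol Y_\phi=\vol C^R_\kappa(\Sigma)$.
\end{thmB}

There are two difficulties in Theorem B: to show that $\exp_p$ is a local isometry on the open ball, and to show that $\phi$ is an isometry. In \cite{LR} the first is handled with a volume formula for tubes of balls and by transporting strainers along geodesics. The second is handled by an iterated construction of geodesics crossing the glued sphere, with a second order bound on the accumulated error.

Li \cite{Li} later proved that every volume preserving $1$-Lipschitz map between Alexandrov spaces preserves lengths, and recovered Theorem B from this. His proof uses the dimensions of singular sets, perturbation of curves, and induced maps of spaces of directions. Z.~Li, Pasqualetto and Qian \cite{LPQ} recently extended length preservation to non-collapsed RCD spaces, using metric differentiation, the area formula and tangent maps. The proof of Theorem B given here uses none of these rigidity theorems. It also needs no parallel transport, gradient flow or blow-up of maps.

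Our approach is as follows. The exponential map is a homeomorphism on the open ball simply because geodesics do not branch. For a homeomorphism, volume rigidity is easy: one count of disjoint balls makes the inverse Lipschitz, and another makes its pointwise Lipschitz constant at most $1$ almost everywhere (Lemma \ref{homeo}). For the involution, take points $a,b$ of the glued sphere at a small distance $\delta$, and move $a$ radially inward \emph{by the same distance} $\delta$. A hinge comparison shows that a geodesic from the new point to $b$ cannot reach the sphere early. It therefore lifts to the cone, and a second hinge comparison locates the end of the lift (Lemmas \ref{return} and \ref{main}). There are no crossings to count, and $R=\frac\pi{2\sqrt\kappa}$ is not a special case.

Several ingredients are borrowed. The division into two steps, the elementary Lemmas \ref{measure}, \ref{exp} and \ref{fibre}, Corollary \ref{radius}, and the doubling construction for the converse follow \cite{LR}; we prove all of them. Comparing volumes of disjoint balls is familiar from the Riemannian case (\cite[Appendix C]{BCG}, \cite{BI}) and from \cite[\S3]{Li}. Passing from an almost everywhere bound to a Lipschitz bound is the method of Creutz and Soultanis \cite[Proposition 1.8]{CS} and of \cite[Theorem 1.1]{LPQ}. The statement of Lemma \ref{homeo} is thus not new. What we add is its direct proof and the argument for the involution.

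We use the following standard facts (\cite{BGP}, \cite[Chapters 3, 4, 10]{BBI}). A geodesic always means a shortest path, $\drn_x^y$ is the direction at $x$ of a chosen geodesic $[xy]$, and $\tilde\ang$ is the comparison angle.

\begin{enumerate}
\item[(F1)] \emph{Comparison.} Toponogov's theorem holds for triangles and hinges, geodesics do not branch, and adjacent angles add up to $\pi$. The derivative of $|p\,\cdot|$ along a geodesic leaving $a\ne p$ is $-\cos\alpha$, where $\alpha$ is its least angle with a geodesic from $a$ to $p$.
\item[(F2)] \emph{Volumes of balls.} Let $\omega_n$ be the volume of the Euclidean unit ball. Uniformly for $x$ in a compact set and small $r$, and with some $c>0$,
$$c\,r^n\le\vol B_r(x)\le(1+\tau(r))\,\omega_nr^n.$$
At a \emph{regular} point, that is, a point of $\bigcap_\delta X^\delta$, we have $\vol B_r(x)/r^n\to\omega_n$. The other points form a $\sigma$-compact null set.
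\item[(F3)] \emph{Constructions.} The cone $C_\kappa(\Sigma)$ has curvature $\ge\kappa$. So does $\bar C^R_\kappa(\Sigma)$ if $\kappa\le0$ or $R\le\frac\pi{2\sqrt\kappa}$. A geodesic in this ball either passes through $o$ or lies in the cone over a geodesic of $\Sigma$, which is a sector of the model plane. Lower curvature bounds pass to quotients by finite groups of isometries, and to the double along the boundary (\cite{Pe}, \cite{Pet1}). The double has empty boundary.
\end{enumerate}

Section 1 treats volume preserving homeomorphisms and Theorem A. Section 2 contains the proof of Theorem B, which takes from Section 1 only its two lemmas.

\section{Volume preserving homeomorphisms}

We first note that equality of total volumes passes to subsets, and then prove the rigidity lemma. For a map $g$ between metric spaces, put
$$\lip g(x)=\limsup_{y\to x}\frac{|g(x)g(y)|}{|xy|}.$$

\begin{lem}\label{measure}
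Let $f:V\to U$ be a $1$-Lipschitz surjection of metric spaces with $\vol V=\vol U<\infty$. Then $\vol f^{-1}(E)=\vol E$ for every Borel set $E\subseteq U$.
\end{lem}

\begin{proof}
We have $\vol f^{-1}(E)\ge\vol E$ and $\vol f^{-1}(U\setminus E)\ge\vol(U\setminus E)$. The sum of these inequalities is an equality.
\end{proof}

\begin{lem}\label{homeo}
Let $V$ and $U$ be open subsets of possibly incomplete Alexandrov $n$-spaces, with $\vol V=\vol U<\infty$. Every $1$-Lipschitz homeomorphism $f:V\to U$ is a local isometry, and hence preserves lengths of curves.
\end{lem}

\begin{proof}
Let $g=f^{-1}$, and let $W$ be a ball about an arbitrary point of $U$. Take $W$ so small that its points are joined by geodesics in a fixed compact subset of $U$ on which comparison holds, that the balls below lie in $V$ or $U$, and that (F2) applies to them. We show that $g$ is $1$-Lipschitz on $W$.

\smallskip
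\noindent\emph{Step 1: $g$ is locally Lipschitz.}
Let $x,y\in W$, $r=|xy|>0$ and $d=|g(x)g(y)|$. On the connected set $g([xy])$ choose points $z_j$ with $|g(x)z_j|=2jr$, for all integers $0\le j\le d/(2r)$. The balls $B_r(z_j)$ are disjoint, and $f$ maps them into $B_{2r}(x)$. By Lemma \ref{measure} and (F2),
$$\frac d{2r}\,c\,r^n\le\vol B_{2r}(x)\le2\omega_n(2r)^n.$$
Thus $d/r$ is bounded on $W$.

\smallskip
\noindent\emph{Step 2: $\lip g(x)\le1$ whenever $g(x)$ is regular.}
Otherwise there are $\epsilon>0$ and points $y\to x$ such that $|g(x)g(y)|\ge(1+2\epsilon)r$, where $r=|xy|>0$. The balls $B_{(1+\epsilon)r}(g(x))$ and $B_{\epsilon r}(g(y))$ are disjoint, and $f$ maps both into $B_{(1+\epsilon)r}(x)$. Compare volumes, divide by $r^n$, and let $r\to0$. We obtain the contradiction
$$\omega_n(1+\epsilon)^n+c\,\epsilon^n\le\omega_n(1+\epsilon)^n.$$

\smallskip
\noindent\emph{Step 3: $g$ is $1$-Lipschitz on $W$.}
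Let $N$ be the image under $f$ of the non-regular points of $V$. It is $\sigma$-compact and null. Fix $x\in W$, and let $E$ be the set of $(t,y)\in(0,1)\times W$ for which some $w\in N$ satisfies
$$|xw|=t|xy|,\qquad |wy|=(1-t)|xy|.$$
The set $E$ is $\sigma$-compact, hence measurable. For two such pairs $(y,w)$ and $(y',w')$ with the same $t$, triangle comparison gives $|ww'|\ge\frac t2|yy'|$, as $W$ is small. So each $t$-slice of $E$ is a Lipschitz image of a subset of $N$, and is null.

By Fubini's theorem, for almost every $y\in W$, a constant speed geodesic $\sigma:[0,1]\to U$ from $x$ to $y$ has $\sigma(t)\notin N$ for almost every $t$. The function $t\mapsto|g(x)g(\sigma(t))|$ is Lipschitz by Step 1, and by Step 2 its derivative is at most $|xy|$ almost everywhere. Hence $|g(x)g(y)|\le|xy|$ for almost every $y\in W$, and by continuity for all $y\in W$.
\end{proof}

For Theorem A alone we need two more facts. For small $\delta$, an $(n,\delta)$-strained point has a neighborhood which is $(1+\tau(\delta))$-bi-Lipschitz to an open subset of $\mathbb R^n$ \cite[9.4]{BGP}. Also, a geodesic with regular endpoints consists of regular points \cite{Pet2}. We use the latter only for short geodesics, so in an incomplete space it can be applied inside compact convex neighborhoods \cite[\S7.1]{Pet3}.

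\begin{proof}[\bf Proof of Theorem A]
Fix a small $\delta$, and put $U=X^\delta$ and $V=f^{-1}(U)\subseteq Z^{\tau(\delta)}$. Both are topological $n$-manifolds, and $\vol B_r(z)\ge\frac23\omega_nr^n$ for each $z\in V$ and all small $r$. By Lemma \ref{measure} and (F2), two such disjoint balls cannot be mapped into one $r$-ball. So $f:V\to U$ is injective, and is a homeomorphism by invariance of domain. By Lemma \ref{homeo} it preserves lengths.

Let $f(z)$ and $f(z')$ be regular. Finely subdivide an almost shortest curve between them, and move the division points to nearby regular points. This gives a broken geodesic in $U$ of length arbitrarily close to $|f(z)f(z')|$. Its preimage joins $z$ to $z'$, so $|zz'|\le|f(z)f(z')|$. The points with regular image have full measure in $Z$, by Lemma \ref{measure}, and are therefore dense. Hence $f$ preserves all distances.
\end{proof}

\section{Open ball rigidity and the involution}

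Let $X$ satisfy the hypothesis of Theorem B, and abbreviate
$$C=C^R_\kappa(\Sigma),\qquad\bar C=\bar C^R_\kappa(\Sigma),\qquad B=B_R(p),\qquad L=X\setminus B.$$
The sphere $\bar C\setminus C$ is a Lipschitz image of $\Sigma$, so $\vol\bar C=\vol C=\vol X$. Let $f(u,t)=\exp_p(tu)$ be the endpoint of the geodesic of length $t$ leaving $p$ in the direction $u$, whenever there is one, and let $f(o)=p$. The classification rests on the next two statements.

\begin{thm}[Open ball rigidity]\label{open}
The map $f$ is a $1$-Lipschitz surjection $\bar C\to X$. Its restriction $C\to B$ is a homeomorphism and a local isometry.
\end{thm}

\begin{thm}[Isometric involution]\label{invol}
Assume $R<\pi/\sqrt\kappa$ if $\kappa>0$. There is an isometric involution $\phi$ of $\Sigma$ such that $f(u,R)=f(v,R)$ exactly when $v\in\{u,\phi u\}$.
\end{thm}

\begin{lem}\label{exp}
Every $u\in\Sigma$ is the initial direction of a geodesic $\gamma_u$ of length $R$, and $f:\bar C\to X$ is $1$-Lipschitz and onto.
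\end{lem}

\begin{proof}
On its domain $D\subseteq\bar C$, the map $f$ is onto, and it is $1$-Lipschitz by hinge comparison. Hence $\vol\bar D\ge\vol X=\vol\bar C$. Nonempty open subsets of $\bar C$ have positive volume, so $\bar D=\bar C$, and $f$ extends to a $1$-Lipschitz map on $\bar C$. By continuity $|p\,f(u,t)|=t$, so $\gamma_u(t)=f(u,t)$ is a geodesic.

Let $u'$ be its initial direction. If $v$ is the direction of some geodesic from $p$, then $\gamma_v$ begins with that geodesic. Since $f$ is $1$-Lipschitz, $|u'v|=\ang(\gamma_u,\gamma_v)\le|uv|$. Such $v$ are dense in $\Sigma$, and letting $v\to u$ gives $u'=u$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{open}]
If $\gamma_u(t)=\gamma_v(t)$ with $0<t<R$, then $\gamma_v|_{[0,t]}$ followed by $\gamma_u|_{[t,R]}$ is a geodesic. Geodesics do not branch, so $u=v$. Thus $f:C\to B$ is a bijection. It is a homeomorphism because $\bar C$ is compact and $f^{-1}(B)=C$. Now apply Lemmas \ref{measure} and \ref{homeo}.
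\end{proof}

Until Theorem \ref{invol} is proved, we assume $R<\pi/\sqrt\kappa$ if $\kappa>0$. We will use Theorem \ref{open} in the following form.

\begin{cor}\label{lift}
A geodesic of $X$ which lies in $B$, except possibly for its last point, lifts through $f$ to a geodesic of the cone of the same length.
\end{cor}

\begin{proof}
The part in $B$ lifts with unit speed, and the lift extends to the last point because $\bar C$ is complete. It is shortest because $f$ is $1$-Lipschitz.
\end{proof}

Let $\xi_u$ be the direction at $f(u,R)$ which points back along $\gamma_u$.

\begin{lem}\label{fibre}
The fibres of $u\mapsto f(u,R)$ have at most two points, and so are the orbits of an involution $\phi$ of the set $\Sigma$. If $\eta$ is the direction of any geodesic leaving $f(u,R)$, then
\begin{equation}\label{angles}
\ang(\eta,\xi_u)+\ang(\eta,\xi_{\phi u})\le\pi.
\end{equation}
\end{lem}

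\begin{proof}
Let $a=f(u,R)=f(v,R)$ with $u\ne v$. A geodesic from $\gamma_u(R-t)$ to $\gamma_v(R-t)$ has length at most $2t$, while $|(u,R-t)(v,R-t)|$ has a positive limit as $t\to0$. For small $t$ this geodesic must therefore meet $L$, by Corollary \ref{lift}, and so its length is exactly $2t$. Thus the final arcs of $\gamma_u$ and $\gamma_v$ form a geodesic through $a$. This gives
$$\ang(\xi_u,\xi_v)=\pi,\qquad\ang(\eta,\xi_u)+\ang(\eta,\xi_v)=\pi.$$
For a third point $w$ of the fibre, $\eta=\xi_w$ would make both terms of the sum equal to $\pi$, which is impossible. We have also proved \eqref{angles} when $\phi u\ne u$.

If $\phi u=u$, then $\gamma_u$ is the only geodesic from $p$ to $f(u,R)$. The distance from $p$ is maximal at this point, so $\ang(\eta,\xi_u)\le\pi/2$ by (F1).
\end{proof}

\begin{cor}\label{radius}
If $\kappa>0$ and $R<\frac\pi{\sqrt\kappa}$, then $R\le\frac\pi{2\sqrt\kappa}$.
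\end{cor}

\begin{proof}
By Lemma \ref{fibre} the compact set $L$ is infinite, so it contains arbitrarily close points $a\ne b$. If $R>\frac\pi{2\sqrt\kappa}$, the median to the base of the isosceles comparison triangle of $pab$ is longer than $R$. The midpoint of $[ab]$ would then lie outside $\bar B_R(p)=X$.
\end{proof}

The next lemma says that a geodesic which has just reached $L$ cannot be in $L$ again soon.

\begin{lem}\label{return}
Let $x\in B$ and $b\in L$, and let $c$ be the first point of $L$ on a geodesic $[xb]$. If $|cb|\le|xc|$, then $c=b$.
\end{lem}

\begin{proof}
Suppose $c\ne b$, and take $y\in[xc]$ with $|yc|=|cb|$. Then $y\in B$, and $[yc]$ lifts to a geodesic of the cone ending at some $(w,R)$. By (F3), the angle at $(w,R)$ between the lift and the radial segment to $o$ equals its comparison angle, which is $\tilde\ang pcy$. The map $f$ is $1$-Lipschitz and is isometric on each side of this angle, so $\ang(\drn_c^y,\xi_w)\le\tilde\ang pcy$. By \eqref{angles} and the sum of adjacent angles,
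$$\ang(\drn_c^b,\xi_{\phi w})\le\pi-\ang(\drn_c^b,\xi_w)=\ang(\drn_c^y,\xi_w)\le\tilde\ang pcy.$$
The hinge formed by $\gamma_{\phi w}$ and $[cb]$ has sides of lengths $|cp|$ and $|cy|$. Hinge comparison now gives $|pb|\le|py|<R$, although $b\in L$.
\end{proof}

\begin{lem}\label{main}
Let $a=f(u,R)$ and $b\in L$, with $\delta=|ab|$ small. There is $v\in\Sigma$ such that
$$f(v,R)=b\qquad\text{and}\qquad\sn R\cdot|uv|\le(1+\tau(\delta))\,\delta.$$
The function $\tau$ and the required smallness of $\delta$ depend only on $\kappa$ and $R$.
\end{lem}

\begin{proof}
We may assume $\delta>0$. Put $x=f(u,R-\delta)$. Then $|xb|\le2\delta$, while every point of $L$ is at distance at least $\delta$ from $x$. By Lemma \ref{return}, $[xb]$ meets $L$ only at $b$. It therefore lifts to a geodesic from $(u,R-\delta)$ to some $(v,R)$ with $f(v,R)=b$, and \eqref{cone} reads
\begin{equation}\label{exact}
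\sn^2\frac{|xb|}2=\sn^2\frac\delta2+\sn(R-\delta)\,\sn R\,\sin^2\frac{|uv|}2.
\end{equation}
The triangle $pab$ has sides $R,R,\delta$. By \eqref{angles} and angle comparison,
$$\ang(\drn_a^b,\xi_u)\le\pi-\ang(\drn_a^b,\xi_{\phi u})\le\pi-\tilde\ang pab\le\frac\pi2+\tau(\delta).$$
Both sides of the hinge $xab$ have length $\delta$, so $|xb|^2\le(2+\tau(\delta))\delta^2$. Substituting in \eqref{exact}, we get
$$4\sn(R-\delta)\,\sn R\,\sin^2\frac{|uv|}2\le(1+\tau(\delta))\,\delta^2.$$
Since $|uv|\le\pi$, the assertion follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{invol}]
Let $\phi$ be as in Lemma \ref{fibre}, and let $u,v\in\Sigma$ be close. The points $a=f(\phi u,R)=f(u,R)$ and $b=f(v,R)$ satisfy $|ab|\le\sn R\cdot|uv|$, and the fibre over $b$ is $\{v,\phi v\}$. Lemma \ref{main}, applied at $\phi u$, gives
\begin{equation}\label{min}
\min\{|\phi u\,\phi v|,\ |\phi u\,v|\}\le(1+\tau(|uv|))\,|uv|.
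\end{equation}
Fix $u$ and let $v\to u$. If $\phi u\ne u$, the second entry of the minimum stays away from $0$, so $\lip\phi(u)\le1$. If $\phi u=u$, use \eqref{min} with $u$ and $v$ interchanged. Both entries then equal $|\phi v\,\phi u|$, and again $\lip\phi(u)\le1$.

Thus $\lip\phi\le1$ at every point of the geodesic space $\Sigma$, so $\phi$ is $1$-Lipschitz. Being its own inverse, it is an isometry.
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
Suppose first that $\kappa>0$ and $R=\pi/\sqrt\kappa$. Then $\bar C$ is the whole suspension $C_\kappa(\Sigma)$ and $\bar C\setminus C$ is one point, so $Y_\phi=\bar C$ for every $\phi$. By Theorem \ref{open}, $f:\bar C\to X$ is a continuous bijection of compact spaces, and by Lemma \ref{homeo} it is an isometry. The converse follows from (F3).

In the remaining cases, Corollary \ref{radius} gives (1), and we may assume $R\le\frac\pi{2\sqrt\kappa}$ if $\kappa>0$. We prove the converse before (2). Let $M(\Sigma)$ be the union of two copies of $\bar C$ glued by the identity along $\Sigma\times\{R\}$. If $\partial\Sigma=\varnothing$, it is the double of $\bar C$. Otherwise let $\hat\Sigma$ be the double of $\Sigma$; then $M(\Sigma)$ is the quotient of $M(\hat\Sigma)$ by the isometry induced by the reflection of $\hat\Sigma$. In both cases $M(\Sigma)\in\Alex^n(\kappa)$ by (F3).

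For any isometric involution $\phi$ of $\Sigma$, the space $Y_\phi$ is the quotient of $M(\Sigma)$ by the isometric involution
$$(u,t,\pm)\longmapsto(\phi u,t,\mp),$$
where the sign indicates the copy. Hence $Y_\phi\in\Alex^n(\kappa)$. The projection $\bar C\to Y_\phi$ preserves distances from $o$, is an injective local isometry on $C$, and takes $\bar C\setminus C$ to a null set. So $Y_\phi\in\mathcal A^R_\kappa(\Sigma)$ and $\vol Y_\phi=\vol C$, which proves the converse.

Finally, take $\phi$ from Theorem \ref{invol}. By the definition of the quotient metric, $f$ induces a $1$-Lipschitz bijection $Y_\phi\to X$. This is a homeomorphism between compact Alexandrov $n$-spaces of equal volume. By Lemma \ref{homeo} it preserves lengths, and hence is an isometry.
\end{proof}

\end{document}
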